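# Which higher-order ordinary differential equations are variational?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the local multiplier problem of the calculus of variations for scalar equations of every even order $N\ge6$. The equation $x^{(N)}=F$ is variational exactly when its odd Wilczynski invariants vanish and at most two specified second derivatives of $F$ vanish. That two such conditions suffice in all orders is a nonlinear rigidity phenomenon: it fails to first order in $F$, and it fails for systems. For systems of any size and any order $N\ge3$, we characterize the multipliers by the dynamical covariant derivative and the Jacobi endomorphism, together with explicit conditions on vertical derivatives. On a dense open set this reduces the inverse problem to linear algebra.

## 1. Introduction

Consider a smooth system
$$x^{(N)}=F(t,x,\dots,x^{(N-1)}),\qquad x\in\mathbb R^m,\qquad N\ge 3,\qquad n=\lfloor N/2\rfloor, \tag{1}$$
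on an open box $U$ with coordinates $(t,x_0,\dots,x_{N-1})$. A *multiplier* is an $m\times m$ matrix function $g$ on an open subset of $U$ such that $g\,(x_N-F)$ is locally the Euler–Lagrange expression of some Lagrangian. The system is *variational* near a point if it has an invertible multiplier there. The inverse problem asks which systems are variational, and with which multipliers.

### Previous results

For second-order systems, multipliers are characterized by the Helmholtz conditions of Douglas and Sarlet [D, Sar]. Douglas settled their existence for $m=2$; see [DP] for later work. For higher order the following was known.

- Anderson and Thompson [AT] showed that multipliers correspond to certain closed 2-forms, and that they depend on finitely many constants. Saunders [Sau] gave another geometric formulation.
- Fels [F] solved the scalar problem for $N=4$ by the vanishing of two invariants.
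- Juráš [J] reduced the scalar problem to a condition $d\Pi\equiv0 \pmod \Pi$ on a 2-form. He obtained explicit solutions for $N=6$ and $N=8$, with three and five conditions respectively.
- Doubrov and Zelenko [DZ] showed that the odd generalized Wilczynski invariants of a variational scalar equation vanish.
- Chan [C] represented all variational scalar equations by integral formulas involving free functions, and derived a testing algorithm from them.

To my knowledge, no explicit necessary and sufficient list of invariants was known for scalar equations beyond order eight. Nor was an analogue of the Douglas–Sarlet conditions known for general $N$.

Bucataru, Constantinescu and Dahl [BCD] developed the dynamical covariant derivative and the Jacobi endomorphism for (1), and expressed one of Fels's invariants through them. We use these objects to answer the question in all orders.

### Notation

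Write $\partial_{a,j}=\partial/\partial x_a^j$ and $F_a=\partial F/\partial x_a$, and let
$$D=\partial_t+\sum_{a<N-1}x_{a+1}\partial_a+F\partial_{N-1}.$$
A function has *order at most $p$* if it is independent of $x_a$ for all $a>p$. Put
$$\mathcal L=D^N-\sum_aF_aD^a,\qquad \Gamma=-\tfrac1NF_{N-1},\qquad \nabla=D+\Gamma .$$
Thus $\mathcal L$ is the linearization of (1), and $\nabla$ is the dynamical covariant derivative of [BCD]. Define matrices $K_2,\dots,K_N$ successively by
$$\mathcal L=\nabla^N+\sum_{j=2}^N\tfrac12\big(K_j\nabla^{N-j}+\nabla^{N-j}\circ K_j\big).$$
By the Jacobi equation of [BCD], the $K_j$ are universal triangular combinations of the curvature components $R_{(\alpha)}$ of the Jacobi endomorphism and their $\nabla$-derivatives. For example, $K_3=-3(\nabla R_{(2)}-2R_{(1)})$ when $N=4$. For $m=1$ this is a constant multiple of Fels's invariant.

### Results

**Theorem A.** *Let $m=1$ and $N=2n\ge6$. Equation (1) is variational near every point of $U$ if and only if*

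- **(a)** $K_3=K_5=\dots=K_{N-1}=0$;
- **(b)** $\partial^2F/\partial x_{N-1}^2=0$;
- **(c)** $\partial^2F/\partial x_{N-1}\partial x_{N-2}=0$, *this being required only when $N\geq 8$.*

*The multiplier is then locally unique up to a constant factor and is found by a quadrature.*

Condition (a) says that the linearization along every solution is self-adjoint up to a factor (Lemma 4). By Wilczynski's theorem, it is equivalent to the vanishing of the odd generalized Wilczynski invariants [DZ, §1.4]. Scalar equations of odd order are never variational, so Theorem A and [F] settle the scalar problem for all $N\geq3$.

**Theorem B.** *Let $m\ge1$ and $N\ge3$. A matrix function $g$ is a multiplier if and only if the following hold, where $C_{ijk}=\partial_{n,j}g_{ik}$.*

- **(H1)** $g^T=(-1)^Ng$, $\ Dg=\Gamma^Tg+g\Gamma$, *and* $gK_j=(-1)^jK_j^Tg$ *for* $2\le j\le N$.
- **(H2)** *$g$ has order at most $n$.*
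- **(H3)** *If $N$ is even, $C$ is totally symmetric. If $N$ is odd, then $C_{ijk}+C_{jki}+C_{kij}=0$, the matrix $B=-gF_{N-1}$ has order at most $n+1$, and $\partial_{n+1,j}B_{ik}=nC_{ijk}+C_{ikj}$.*

Setting $N=2$ in these conditions gives exactly those of Douglas and Sarlet. For $N\ge3$ they can be solved. Define
$$\Gamma_{N-1,j}=0,\qquad \Gamma_{a-1,j}=\partial_{a,j}\Gamma-D\Gamma_{a,j}+[\Gamma_{a,j},\Gamma]\qquad(1\le a\le N-1).$$
Let $\widetilde\nabla$ be the connection on $U\times\mathbb R^m$ with $\widetilde\nabla_D=\nabla$ and $\widetilde\nabla_{a,j}=\partial_{a,j}+\Gamma_{a,j}$.

In (H1)–(H3), replace every derivative of $g$ by its value for a $\widetilde\nabla$-parallel bilinear form. Add the equations $R^Tg+gR=0$ for all curvature components $R$ of $\widetilde\nabla$. The result is a linear algebraic system $\mathcal Ag=0$. Let $E_l(z)$ be the common kernel at $z\in U$ of $\mathcal A$ and its covariant derivatives of order at most $l$. Put $s=m(m+1)/2$.

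**Theorem C.** *Let $z$ lie in the dense open set on which $E_0,\dots,E_{s+1}$ have locally constant dimension. Then $g\mapsto g(z)$ is an isomorphism from the space of germs of multipliers at $z$ onto $E_s(z)$. In particular, (1) is variational near $z$ if and only if $E_s(z)$ contains an invertible matrix.*

Theorem C makes the finiteness theorem of [AT] explicit, and follows quickly from Theorem B. The main new results are Theorems A and B. Section 6 shows that the list (a), (b), (c) cannot be truncated.

We use several classical devices: the Gelfand–Dikii symbol calculus, Wronskian counts as in the Mason–Stothers theorem, Macaulay duality, and the Eisenhart–Veblen test for parallel tensors.

## 2. Three lemmas on polynomials

In Lemmas 1 and 2, a *form* is a homogeneous polynomial on the plane $\xi_1+\xi_2+\xi_3=0$, and $\{i,j,k\}=\{1,2,3\}$.

Recall that the Wronskian of an $h$-dimensional space of forms of degree $d$ is a nonzero form of degree $h(d-h+1)$. If the elements of the space have vanishing orders $\nu_1<\dots<\nu_h$ at a point of the projective line, then the Wronskian vanishes there to order $\sum\nu_i-\binom h2$.

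**Lemma 1.** *Let $u_1,u_2,u_3$ be forms of degree $d$, not all zero, with $u_1+u_2+u_3=0$ and $\xi_i^N\mid u_i$. Then $d\ge N+n$.*

*Proof.* If the span is a line, two of the forms are nonzero and proportional, so $d\ge2N$. Otherwise all three are nonzero, and the Wronskian gives $2(d-1)\ge3(N-1)$. ∎

**Lemma 2.** *Let $M=N-2$, or let $M=N-1$ with $N$ even. Let $\varphi_1,\varphi_2,\varphi_3$ be forms of degree $d$ with $\xi_k^N\mid\varphi_i-\varphi_j$. Suppose that each $\varphi_k$, written as a polynomial in $\xi_i,\xi_j$, has degree at most $M$ in each variable. Then $\varphi_1=\varphi_2=\varphi_3$.*

*Proof.* Suppose not. Then $N\le d\le2M$. Put $q=d-M$, so that $1\le q<N$ and $(\xi_i\xi_j)^q\mid\varphi_k$. Let $h$ be the dimension of the span of the three forms.

If $h=1$, two of the differences are nonzero and proportional. This gives $d\ge2N$, a contradiction.

Let $h=2$. Whenever $\varphi_i,\varphi_j$ are independent, the Wronskian vanishes at $\xi_k=0$ to order at least $q+N-1\ge d$. Its degree is $2d-2$, so only one pair is independent, say $\varphi_1,\varphi_2$. Hence $\varphi_3=0$. But then $\xi_2^N\xi_3^q\mid\varphi_1$, which is impossible because $N+q>d$.

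Let $h=3$. At each point $\xi_k=0$ we have $\nu_2\ge q$ and $\nu_3\ge N$. Thus $3(q+N-3)\le3(d-2)$, that is, $M\ge N-1$. So $M=N-1$, $N$ is even, and equality holds. Consequently the orders at these three points are exactly $0,q,N$, and the Wronskian has no other zero.

Let $\sigma$ exchange $\xi_1$ and $\xi_2$. The involution
$$(\varphi_1,\varphi_2,\varphi_3)\mapsto(\varphi_2\circ\sigma,\ \varphi_1\circ\sigma,\ \varphi_3\circ\sigma)$$
preserves the hypotheses, which are linear. We may therefore assume that our counterexample is an eigenvector.

Use the coordinates $\xi_3$ and $u=\xi_1-\xi_2$. The forms $\varphi_1,\varphi_2$ have the same lowest term $\lambda\xi_3^qu^{N-1}$, with $\lambda\neq0$. Since $N-1$ is odd, the eigenvalue is $-1$. Hence the independent forms $\varphi_3$ and $\varphi_1+\varphi_2$ are both odd in $u$, and a nonzero combination of them vanishes to order at least 3 at $u=0$. The Wronskian then vanishes at $u=0$, a contradiction. ∎

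**Lemma 3.** *Let $N=2n$. Let $\tau$ be a cyclically invariant homogeneous polynomial in three independent variables, of degree $d\le3n-1$ and of degree less than $N$ in each variable. If $(\xi_1+\xi_2+\xi_3)\tau\in(\xi_1^N,\xi_2^N,\xi_3^N)$, then $\tau=0$.*

*Proof.* Put $Q=\tau(\partial_u,\partial_v,\partial_w)(uvw)^{N-1}$. It suffices to show that $Q=0$.

The polynomial $Q$ is cyclically invariant, invariant under simultaneous translation of $u,v,w$, and homogeneous of degree $e=3N-3-d\ge3n-2$. Write it as a polynomial in $u-w$ and $v-w$. Its degree in $u$ is less than $N$, so $(v-w)^{e-N+1}\mid Q$. Hence $Q$ is divisible by $[(u-v)(v-w)(w-u)]^{e-N+1}$.

A nonzero quotient would have degree $3N-3-2e$, which is odd and at most 1. But no nonzero linear form is both cyclically invariant and translation invariant. ∎

## 3. Proof of Theorem B

**Lemma 4.** *The operator $g\mathcal L$ is formally self-adjoint if and only if (H1) holds.*

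*Proof.* The coefficients of $D^N$ and $D^{N-1}$ in $g\mathcal L-(g\mathcal L)^*$ vanish exactly when the first two equations of (H1) hold. In that case $\nabla^*\circ g=-g\nabla$. With $M_j=gK_j-(-1)^jK_j^Tg$, we obtain
$$g\mathcal L-(g\mathcal L)^*=\sum_{j=2}^N\tfrac12\big(M_j\nabla^{N-j}+(-\nabla^*)^{N-j}\circ M_j\big).$$
The $j$-th term begins with $M_jD^{N-j}$. So the sum vanishes if and only if every $M_j$ does. ∎

### Symbols

We work on the infinite jet space, with its free total derivative $\mathbf D$. Put
$$\Delta=g(x_N-F),\qquad \ell_\Delta=\sum_b(\partial_b\Delta)\mathbf D^b,\qquad H=\ell_\Delta-\ell_\Delta^*=\sum_b H_b\mathbf D^b.$$
By the classical Helmholtz criterion [O, Theorem 5.92], $g$ is a multiplier if and only if $H=0$. On the prolonged equation $\mathcal E=\{x_{N+j}=D^jF,\ j\ge0\}$, the operator $\ell_\Delta$ restricts to $g\mathcal L$. So (H1) says that all $H_b$ vanish on $\mathcal E$.

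Consider trilinear differential expressions in vector indeterminates $X,Y,Z$, modulo total derivatives. Each class has a unique representative
$$\sum c^{ab}_{ijk}\,Z^i\,\mathbf D^aX^j\,\mathbf D^bY^k.$$
Its *degree* $d$ is the largest $a+b$ for which some coefficient is not identically zero. Its *symbol* is $\sum_{a+b=d}c_{ijk}^{ab}\xi_1^a\xi_2^b$, regarded as a form on the plane $\xi_1+\xi_2+\xi_3=0$.

Integration by parts shows that permuting $X,Y,Z$ preserves the degree and permutes the pairs $(j,\xi_1),(k,\xi_2),(i,\xi_3)$ in the symbol. Call a symbol *symmetric* if it is invariant under all these permutations. Lemmas 1 and 2 will be applied to symbols pointwise and componentwise.

Define
$$\Phi(X,Y,Z)=\sum(\partial_{a,j}\partial_{b,k}\Delta_i)\,Z^i\,\mathbf D^aX^j\,\mathbf D^bY^k,$$
$$\Theta(X,Y,Z)=\sum\partial_{a,j}(H_b)_{ik}\,Z^i\,\mathbf D^aX^j\,\mathbf D^bY^k.$$
The variation $\sum_a(\mathbf D^aX)\partial_a$ commutes with $\mathbf D$, and $\Phi$ is symmetric in $X,Y$. Hence, modulo total derivatives,
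$$\Theta(X,Y,Z)\equiv\Phi(X,Y,Z)-\Phi(X,Z,Y),\qquad \sum_{\rm cyclic}\Theta(X,Y,Z)\equiv0. \tag{2}$$
Only $a,b\le N$ occur in $\Phi$. Its coefficients with $b=N$ are $\partial_{a,j}g_{ik}$. If (H2) holds, its coefficients with $b=N-1$ are $\partial_{a,j}B_{ik}$, where $B=-gF_{N-1}$.

Finally, put
$$\varphi^0_{ijk}=(\xi_1\xi_2)^n(\xi_1+\xi_2)^n\cdot\begin{cases}C_{ijk},&N=2n,\\ C_{ikj}\xi_1+C_{ijk}\xi_2,&N=2n+1.\end{cases}$$
Given $g^T=(-1)^Ng$, the form $\varphi^0$ is symmetric exactly when $C$ is totally symmetric ($N$ even), or has zero cyclic sum ($N$ odd). Its coefficient of $\xi_1^n\xi_2^N$ is $C_{ijk}$. For odd $N$, its coefficient of $\xi_1^{n+1}\xi_2^{N-1}$ is $nC_{ijk}+C_{ikj}$.

### Necessity

Let $H=0$. Then (H1) holds, and the symbol of $\Phi$ is symmetric by (2). If its degree $d$ is at least $N$, the symbol is divisible by $\xi_1^{d-N}$, and hence by $(\xi_1\xi_2\xi_3)^{d-N}$. Thus $d\le N+n$ in every case. It follows that $g$ has order at most $n$, and that $B$ has order at most $n+1$ for either parity of $N$.

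The part of $\Phi$ of degree $N+n$, which may be zero, is $(\xi_1\xi_2\xi_3)^n$ times a form of degree $N-2n\le1$. Its coefficients of $\xi_1^n\xi_2^N$ and $\xi_1^N\xi_2^n$ show that it equals $\varphi^0$. This gives (H3).

### Sufficiency

Assume (H1)–(H3), and suppose that $H\ne0$. Let $\kappa$ be the order of the operator $H$. The coefficient $H_\kappa$ vanishes on $\mathcal E$ but not identically, so it depends on some $x_a$ with $a\ge N$. Hence $\deg\Theta\ge N+\kappa$. Only $b\le\kappa$ occurs in $\Theta$, so *the symbol of $\Theta$ is divisible by $\xi_1^N$*. Lemma 1 and (2) now give
$$d:=\deg\Phi\ \ge\ \deg\Theta\ \ge\ N+n. \tag{3}$$

Let $\varphi$ be the symbol of $\Phi$. Put $\varphi_3=\varphi$ if $d>N+n$, and $\varphi_3=\varphi-\varphi^0$ if $d=N+n$. By (H2) and (H3), $\varphi_3$ has degree at most $M$ in each of $\xi_1,\xi_2$, where $M=N-1$ for even $N$ and $M=N-2$ for odd $N$.

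Obtain $\varphi_2$ and $\varphi_1$ from $\varphi_3$ by replacing $(X,Y,Z)$ with $(X,Z,Y)$ and $(Y,Z,X)$ respectively. Since $\varphi^0$ is symmetric, (2) shows that $\varphi_3-\varphi_2$ is either zero or the symbol of $\Theta$. So $\xi_1^N\mid\varphi_3-\varphi_2$, and likewise cyclically.

By Lemma 2, $\varphi_3$ is symmetric, and hence divisible by $(\xi_1\xi_2\xi_3)^{d-M}$. Since $2d\ge3N-1>3M$, this forces $\varphi_3=0$. Therefore $d=N+n$ and $\varphi=\varphi^0$ is symmetric. By (2), $\deg\Theta<N+n$, which contradicts (3). ∎

## 4. Proof of Theorem C

The recursion defining $\Gamma_{a,j}$ says that
$$[\widetilde\nabla_{a,j},\widetilde\nabla_D]=\widetilde\nabla_{a-1,j}+\sum_l(F_a)^l_j\,\widetilde\nabla_{N-1,l}\qquad(1\le a\le N-1).$$
The same identity holds on bilinear forms. A multiplier is annihilated by $\widetilde\nabla_D$ by (H1), and by every $\widetilde\nabla_{N-1,j}$ by (H2), since $N-1>n$. By descending induction on $a$, it is parallel. Theorem B therefore identifies the multipliers with the parallel forms satisfying $\mathcal Ag=0$. Such a form takes values in every $E_l$, and its germ is determined by $g(z)$.

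Conversely, $\dim E_0\le s$, so $E_l=E_{l+1}$ near $z$ for some $l\le s$. Differentiating the defining equations of $E_l$ shows that $\widetilde\nabla$ preserves $E_l$, and so $E_l=E_s$. The connection is flat on this subbundle, because $\mathcal A$ includes the curvature equations. Every element of $E_s(z)$ thus extends to a parallel section, which is a multiplier. ∎

**Example.** For a torsion-free affine connection, consider the equation of biharmonic curves, $\nabla_{\dot x}^3\dot x+R(\nabla_{\dot x}\dot x,\dot x)\dot x=0$. Here $\Gamma^i_k=\Gamma^i_{jk}x_1^j$, so $\widetilde\nabla$ is the pullback of the given connection. Hence the equation is variational only if the connection is locally the Levi-Civita connection of a pseudo-Riemannian metric. The converse is the example in [BCD, §4.1].

## 5. Proof of Theorem A

Now $m=1$ and $N=2n\ge6$. Put $\ell_N=1$, $\ell_b=-F_b$ for $b<N$, and $\gamma=2\Gamma=\ell_{N-1}/n$.

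If $g$ is a nonvanishing multiplier, Theorem B gives (a) and shows that $\gamma=Dg/g$ has order at most $n+1$. This implies (b) and (c). By Section 4, $g$ is parallel, which gives uniqueness and the quadrature
$$d\log|g|=2\Gamma\,dt+2\sum_{a\le n}\Gamma_a\,(dx_a-x_{a+1}dt).$$

It remains to prove sufficiency. By Lemma 4, (a) says that $g\mathcal L$ is self-adjoint for any local solution $g>0$ of $Dg=\gamma g$. Since $g^{-1}\circ D\circ g=D+\gamma$, this is equivalent to
$$\ell_b=\sum_{c=b}^N(-1)^c\binom cb(D+\gamma)^{c-b}\ell_c\qquad(0\le b<N). \tag{4}$$
We first show that $F$ is polynomial in its highest variables. We then show that $\gamma$ has order at most $n+1$, and finally construct the multiplier.

### 5.1. Polynomiality

Fix $p$ with $n\le p\le N-3$, and put $r=N-p$, so that $3\le r\le n$. For a list $I=(a_1,\dots,a_l)$ of indices in $\{0,\dots,N-1\}$, write
$$|I|=l,\qquad \partial_I=\partial_{a_1}\cdots\partial_{a_l},\qquad \xi^I=\xi_1^{a_1}\cdots\xi_l^{a_l},\qquad \operatorname{wt}I=\sum_i(a_i-p).$$
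Let $w_l(f)$ be the largest weight of a list of length $l$ with $\partial_If\not\equiv0$, or $-\infty$ if there is none.

For $j\geq0$, let $\mathcal P_j$ be the set of functions with $w_l(f)\le j$ for all $l$. These are the polynomials in $x_{p+1},\dots,x_{N-1}$ of weighted degree at most $j$, where $x_{p+i}$ has weight $i$, with coefficients smooth in $t,x_0,\dots,x_p$.

**Proposition 5.** *If (4) holds and $\gamma$ has order at most $p+1$, then $F\in\mathcal P_r$.*

*Proof.* We always have $w_1(F)\le r-1$. Suppose that the claim fails. Take the least $k\ge2$ with $w_k(F)>r$, and write $w_k(F)=r+\varepsilon$. Choose a point $z$ at which the symmetric homogeneous polynomial
$$\psi(\xi_1,\dots,\xi_k)=-\sum_{|I|=k,\ \operatorname{wt}I=r+\varepsilon}\partial_IF(z)\,\xi^I$$
is nonzero. Since $w_{k-1}(F)\le r$, *every exponent in every monomial of $\psi$ is at least $p+\varepsilon$.*

For $j\ge1$, let $\mathcal C_j$ be the set of $f$ with $w_l(f)\le j$ for $l\le k-2$ and $w_{k-1}(f)\le j+\varepsilon$. For $f\in\mathcal C_j$, put
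$$[f]_j=\sum_{|I|=k-1,\ \operatorname{wt}I=j+\varepsilon}\partial_If(z)\,\xi^I.$$
Let $S=\xi_1+\dots+\xi_{k-1}$, and let $\equiv$ denote congruence modulo $(\xi_1^N,\dots,\xi_{k-1}^N)$. We need three facts.

1. For $b<N$ we have $\ell_b\in\mathcal C_{N-b}$, and $\sum_{b<N}[\ell_b]_{N-b}\,\eta^b=\psi(\xi_1,\dots,\xi_{k-1},\eta)$. In particular, $\gamma\in\mathcal C_1$.
2. If $f\in\mathcal C_i$ and $h\in\mathcal C_j$, then $fh\in\mathcal C_{i+j}$ and $[fh]_{i+j}=0$.
3. If $f\in\mathcal C_j$, then $Df\in\mathcal C_{j+1}$ and $[Df]_{j+1}\equiv S[f]_j$.

The first follows from the choice of $k$, and the second from the Leibniz rule. For the third, let $|I|\le k-1$ and use
$$\partial_IDf=D\partial_If+\sum_i\partial_{I-e_i}f+\sum_{\emptyset\ne J\subset I}(\partial_JF)\,(\partial_{I\setminus J}\partial_{N-1}f).$$
Here $I-e_i$ lowers the $i$-th entry by one, the term being omitted if that entry is 0, and $J$ runs over sublists. The first term, and the terms with $|J|=1$, vanish unless $\operatorname{wt}I\le w_{|I|}(f)$. The terms with $|J|\ge2$ differentiate $f$ at most $k-2$ times, so they vanish unless $\operatorname{wt}I\le r+j-(r-1)=j+1$. This gives $Df\in\mathcal C_{j+1}$, and shows that only the middle sum contributes to $[Df]_{j+1}$.

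Apply these facts to (4), multiply by $\eta^b$, and sum over $b$. Writing $\boldsymbol\xi=(\xi_1,\dots,\xi_{k-1})$, we get
$$\psi(\boldsymbol\xi,\eta)\equiv\psi(\boldsymbol\xi,-S-\eta)+[\gamma]_1\,\frac{(S+\eta)^N-\eta^N}{S}. \tag{5}$$

*Case 1: $[\gamma]_1=0$.* By fact 1 and symmetry, $\psi$ has degree at most $N-2$ in each variable. Expand $\psi$ in monomials in $\xi_1,\dots,\xi_{k-2}$. Take a monomial of least degree whose coefficient $\varphi(\xi,\eta)$ is nonzero, where $\xi=\xi_{k-1}$.

Then $\varphi(\xi,\eta)=\varphi(\eta,\xi)$, and (5) shows that $\xi^N$ divides $\varphi(\xi,\eta)-\varphi(\xi,-\xi-\eta)$. By Lemma 2, this difference is zero. Since $(\xi\eta)^{p+1}$ divides $\varphi$, so does $(\xi\eta(\xi+\eta))^{p+1}$. Thus $\varphi$ has degree at least $2p+2>N$ in $\xi$, a contradiction.

*Case 2: $[\gamma]_1\ne0$.* The exponents in $[\gamma]_1$ are at least $p+\varepsilon$, and by hypothesis at most $p+1$. Its weight is $1+\varepsilon$. Hence $\varepsilon=1$, $k=3$, and $[\gamma]_1=c(\xi_1\xi_2)^{p+1}$ with $c\ne0$.

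Let $\Psi$ be the symmetric trilinear differential operator on functions of $t$ that has constant coefficients and full symbol $\psi$. Put
$$\rho=r-1,\qquad X=t^{N-1},\qquad G=c\int_0^t\big(X^{(p+1)}\big)^2dt.$$
Then $G$ is a nonzero multiple of $t^{2\rho-1}$. Since $X^{(N)}=0$, relation (5) says that the operator
$$P=\Psi(X,X,\cdot)+G\,\partial_t^N$$
is self-adjoint.

By homogeneity, $Pt^\lambda=\pi(\lambda)t^{\lambda+2\rho-1-N}$ for a polynomial $\pi$ of degree $N$. Self-adjointness means that $\pi(\lambda)=\pi(N-2\rho-\lambda)$. Moreover, $\pi$ vanishes at $0,1,\dots,p$. By reflection it vanishes at the $N-1$ integers $1-\rho,\dots,p$, and its remaining root is the centre $n-\rho$. Therefore
$$\frac{\pi(N-1)}{\pi(N-2)}=\frac{(n+\rho-1)(N+\rho-2)}{(n+\rho-2)(\rho-1)}.$$
On the other hand, $\partial_t\Psi(X,X,X)=3\Psi(X,X,X')$ gives
$$(2\rho-2)\,\pi(N-1)=3(N-1)\,\pi(N-2).$$
Combining these two equations, we find
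$$0=2(n+\rho-1)(N+\rho-2)-3(N-1)(n+\rho-2)=3-(n-r)(2n+2r-7).$$
The right side equals 3 for $r=n$ and is negative for $3\le r<n$. This is a contradiction. ∎

### 5.2. Rigidity

**Proposition 6.** *If (4) holds and $\gamma$ has order at most $N-3$, then $\gamma$ has order at most $n+1$.*

*Proof.* Suppose instead that $\gamma$ has exact order $p+1$, with $n<p\le N-4$. Then $4\le r<n<p$, and $F\in\mathcal P_r$ by Proposition 5.

**Step 1: a scale-invariant model.** Choose a point at which $\partial_{p+1}\gamma\ne0$, and freeze $t,x_0,\dots,x_{p-1}$ at their values there. Write $y=x_p$, and let $y_0$ be its value at that point. Let $f(y,y',\dots,y^{(r-1)})$ be the part of $F$ of weight exactly $r$. It is polynomial in the derivatives of $y$, so it is defined for all their values.

We have $\ell_b\in\mathcal P_{N-b}$ and $D\mathcal P_j\subset\mathcal P_{j+1}$. On the parts of top weight, $D$ acts as $\sum_{p\le a<N-1}x_{a+1}\partial_a+f\partial_{N-1}$. Taking the parts of weight $N-b$ in (4) shows that the equation $x^{(N)}=f$ also satisfies (4). Its function $\gamma$ is $c(y)y'$, with $c(y_0)\ne0$.

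Put $g(y)=\exp\int c(y)\,dy$, so that $g'(y_0)\ne0$. Let $y(t)$ be any local solution of
$$y^{(r)}=f(y,\dots,y^{(r-1)}). \tag{6}$$
Put $G(t)=g(y(t))$, and let $\mathcal M$ be the linearization of (6) along this solution. Then
$$\mathcal M=\partial_t^r+n\frac{G'}G\,\partial_t^{r-1}+\cdots.$$
With $\Lambda=G\mathcal M$, condition (4) becomes
$$\Lambda\,\partial_t^p=(-1)^p\,\partial_t^p\circ\Lambda^*. \tag{7}$$

**Step 2: polynomial coefficients.** By (7), $\Lambda^*$ preserves the polynomials of degree less than $p$. We use an argument familiar from the theory of quasi-exactly solvable operators. Applying $\Lambda^*$ to $1,t,\dots,t^r$ shows that its coefficients are polynomials. Write
$$\Lambda^*=\sum_kt^km_k(t\partial_t),\qquad \deg m_k\le r.$$
For $k>r$, the polynomial $m_k$ vanishes at the $\min(k,p)>r$ integers $\lambda\in[0,p-1]$ with $\lambda+k\ge p$. So $m_k=0$ for $k>r$. Thus, *for every solution of (6), $\Lambda$ has polynomial coefficients and $G$ is a polynomial of degree at most $2r$.*

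Put $h(t)=g'(y(t))$, and suppose that $h(0)\ne0$. Differentiating $G$ with respect to the initial data shows that
$$W=h\cdot\ker\mathcal M$$
is an $r$-dimensional space of polynomials. Equation (6) is invariant under translations and dilations of $t$, so $G'$ and $tG'$ belong to $W$.

**Step 3: a special solution.** Put $\rho=r-1$. Take the solution with
$$y(0)=y_0,\qquad y'(0)=\dots=y^{(\rho-1)}(0)=0,\qquad y^{(\rho)}(0)=1.$$
If $\zeta^\rho=1$, the substitution $t\mapsto\zeta t$ takes its Taylor series to a formal solution of (6) with the same initial data. So that series involves only powers of $t^\rho$. Since $r\ge4$, we have $3\rho>2r$, and hence
$$G=G_0+G_1t^\rho+G_2t^{2\rho},\qquad G_0G_1\ne0.$$
Varying $y_0$ gives an element $\widetilde G=\partial G/\partial y_0$ of $W$. It has degree at most 2 in $t^\rho$, and $\widetilde G(0)=g'(y_0)\ne0$.

**Step 4: exponents at a root of $G$.** Complexify $W$. The monic operator $h\circ\mathcal M\circ h^{-1}$ has kernel $W$, so it has rational coefficients and only regular singularities. Let $\mathrm{Wr}$ be the Wronskian of $W$. Comparing the coefficients of $\partial_t^{r-1}$ gives
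$$r\,\frac{h'}h=n\frac{G'}G+\frac{\mathrm{Wr}'}{\mathrm{Wr}}.$$
Thus $h'/h$ is a rational function with simple poles, and the relation between the two operators continues to the complex plane.

Let $t_0$ be a complex root of $G$. Then $t_0\ne0$, and its multiplicity $\mu$ is 1 or 2. Let $e$ be the residue of $h'/h$ at $t_0$, and let $\nu_1<\dots<\nu_r$ be the vanishing orders of $W$ there. Then $\mathcal M$ is regular singular at $t_0$, with exponents $\nu_i-e$.

The coefficients of $\mathcal M=G^{-1}\Lambda$ have poles of order at most $\mu$. So its indicial polynomial has the roots $0,1,\dots,r-\mu-1$. The coefficient $nG'/G$ has residue $n\mu$, so the sum of all the exponents is $\binom r2-n\mu$.

**Step 5: the contradiction.** Suppose that $G$ has a simple root $t_0$. The exponents there are $r-1-n$ and $0,1,\dots,r-2$. Since $r<n$, the two smallest differ by at least 2. But $G'$ and $(t-t_0)G'$ lie in $W$, so $\nu_1=0$ and $\nu_2=1$. This is a contradiction.

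Otherwise $G=G_0Q^2$, where $Q=1+bt^\rho$ and $b\ne0$. At each root of $Q$, the exponents are $0,\dots,r-3$ and two further integers $\lambda_1<\lambda_2$, with
$$\lambda_1+\lambda_2=2(r-n)-3\le-5.$$
Hence $\lambda_1\le-3$, and $\lambda_1+e\ge0$ gives $e\ge3$. The elements $G'$ and $(t-t_0)G'$ of $W$ vanish to orders 1 and 2. These orders must therefore be $\lambda_1+e$ and $\lambda_2+e$, and so $e\ge4$. Consequently, *neither 0 nor 3 is a vanishing order of $W$ at any root of $Q$.*

Since 0 does not occur, $Q$ divides every element of $W$. In particular $\widetilde G=Q\cdot(a_0+a_1t^\rho)$ with $a_0\ne0$. Also, $G'$ and $tG'$ are nonzero multiples of $Qt^{\rho-1}$ and $Qt^\rho$. Thus
$$Q\cdot\operatorname{span}\{1,t^{\rho-1},t^\rho\}\subset W.$$
The Wronskian of three distinct monomials does not vanish at $t_0\ne0$. So this subspace has vanishing orders $1,2,3$ at $t_0$, a contradiction. ∎

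### 5.3. Construction of the multiplier

Assume (a), (b) and (c). Then $\gamma$ has order at most $n+1$. This follows from (b) when $n=3$, and from Proposition 6 when $n\ge4$. Proposition 5 with $p=n$ then shows that $\ell_c$ has order at most $n+N-c$.

We must find a positive solution of $Dg=\gamma g$ of order at most $n$. For this we use a 2-form of the kind considered in [AT, J, DZ].

Work with differential forms on the slices $t=\text{const}$, with differential $d_V$, and put $\theta_a=d_Vx_a$. The flow of $D$ permutes the slices, so $D$ acts on these forms and commutes with $d_V$. We have $D\theta_a=\theta_{a+1}$ for $a<N-1$, and $\mathcal L\theta_0=0$. The *height* of a form is the largest sum of indices occurring in its expansion in wedge products of the $\theta_a$.

Take any local solution $g>0$ of $Dg=\gamma g$, and put
$$\omega=g\widehat\omega,\qquad \widehat\omega=\sum_{c=1}^N\ \sum_{i+b=c-1}(-1)^i\,(D+\gamma)^i(\ell_c\theta_0)\wedge\theta_b.$$
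The sum for $D\omega$ telescopes, and self-adjointness gives
$$D\omega=\theta_0\wedge g\mathcal L\theta_0-(g\mathcal L)^*\theta_0\wedge\theta_0=0.$$
The form $\widehat\omega$ has height $N-1$, with top part $\omega_0=\sum_i(-1)^i\theta_i\wedge\theta_{N-1-i}$. So $\omega$ is nondegenerate. The operator $D+\gamma$ raises an order bound that is at least $n$ by at most one. Hence the coefficient of $\theta_a\wedge\theta_b$ in $\widehat\omega$ has order at most $n+N-1-a-b$.

Define $A=\sum_{a=0}^nA_a\theta_a$ and a function $E$ by
$$A_n=\partial_{n+1}\gamma,\qquad A_{a-1}=\partial_a\gamma-DA_a,\qquad E=\partial_0\gamma-DA_0.$$
Then $\alpha=d_V\log g-A$ satisfies $D\alpha=E\theta_0$. The 3-form
$$T=d_V\omega-\alpha\wedge\omega=g\,(A\wedge\widehat\omega+d_V\widehat\omega)$$
has height at most $3n-1$, and
$$DT=-E\,\theta_0\wedge\omega. \tag{8}$$

Identify $\theta_a\wedge\theta_b\wedge\theta_c$ with the alternation of $\xi_1^a\xi_2^b\xi_3^c$. Suppose that $T$ has height at most $d$, and that its part of height $d$ corresponds to $\tau$. Then the part of $DT$ of height $d+1$ corresponds to $(\xi_1+\xi_2+\xi_3)\tau$ modulo $(\xi_1^N,\xi_2^N,\xi_3^N)$. The right side of (8) has height at most $N-1$. Lemma 3 therefore shows that $T$ has height at most $N-2$.

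Now compare the parts of height $N-1$ in (8). The left side vanishes on the plane $\xi_1+\xi_2+\xi_3=0$. Up to a nonzero constant, $\theta_0\wedge\omega_0$ corresponds to
$$v(\xi_1,\xi_2)+v(\xi_2,\xi_3)+v(\xi_3,\xi_1),\qquad v(\xi,\eta)=\sum_{i=0}^{N-1}(-\xi)^i\eta^{N-1-i}.$$
At $(1,-1,0)$ this equals $2-N\ne0$. Hence $E=0$. Then $DT=0$, and Lemma 3 gives $T=0$.

Thus $d_V\omega=\alpha\wedge\omega$, and so $d_V\alpha\wedge\omega=0$. In dimension $N\ge6$, wedging with a nondegenerate 2-form is injective on 2-forms. Therefore $d_V\alpha=0$.

Choose a local primitive $\chi$ of $\alpha$ on one slice, and extend it by $D\chi=0$. Since $D\alpha=0$, we have $d_V\chi=\alpha$ on all nearby slices. The function $\tilde g=ge^{-\chi}$ satisfies $D\tilde g=\gamma\tilde g$ and $d_V\log\tilde g=A$, so it has order at most $n$. It therefore satisfies (H1) and (H2), and (H3) is automatic for $m=1$. By Theorem B, $\tilde g$ is a multiplier. This proves Theorem A. ∎

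## 6. Sharpness

We use again the fact that an operator with $Pt^\lambda=\pi(\lambda)t^{\lambda+\kappa}$ is self-adjoint exactly when $\pi(\lambda)=\pi(-1-\kappa-\lambda)$. Throughout, $N=2n$.

**Condition (a) alone is insufficient for every $N\ge6$.** On $x_{N-2}>0$, consider the well-known equation
$$\big(x_{N-2}^{-1/(N-1)}\big)''=0,\qquad\text{that is,}\qquad x_N=\frac N{N-1}\,\frac{x_{N-1}^2}{x_{N-2}}.$$
It violates (b). Its solutions have $x_{N-2}=q^{1-N}$ with $q$ affine. Up to a factor, the linearization is $q^{4-N}\partial_t^2\circ q^N\partial_t^{N-2}$. For $q=t$ we have $\kappa=4-N$, and $\pi$ has the roots $-2,-1,\dots,N-3$. So the operator is self-adjoint. The general case follows by translation, scaling and continuity. Thus (a) holds.

**Conditions (a) and (b) are insufficient for every $N\ge8$.** On $x_{N-3}>0$, consider
$$\big(x_{N-3}^{-1/(n-1)}\big)'''=0.$$
Condition (b) holds, but $\partial_{N-1}\partial_{N-2}F=3n/((n-1)x_{N-3})\ne0$. The solutions have $x_{N-3}=q^{1-n}$ with $q$ quadratic. Up to a factor, the linearization is
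$$P=q^{3-n}\partial_t^3\circ q^n\partial_t^{N-3}.$$
For $q=t$ we have $\kappa=3-N$, and the roots of $\pi$ are $0,\dots,N-4$ together with $n-3,n-2,n-1$. So $P$ is self-adjoint.

By Bol's lemma, $\partial_t^k$ maps densities of weight $(1-k)/2$ to densities of weight $(1+k)/2$, covariantly under Möbius transformations. Give $q$ weight $-1$. Then $P$ is a covariant operator between the dual weights $2-n$ and $n-1$. Hence it is self-adjoint for every $q$ with two distinct real roots. Self-adjointness is an algebraic identity in the coefficients of $q$, so it holds for all $q$. Thus (a) holds.

**Proposition 6 fails to first order, and it fails for systems.** Let $n<p\le N-2$, $r=N-p$ and $\zeta=-\xi-\eta$. The polynomials $b(\xi,\eta)=b(\eta,\xi)$ that are homogeneous of degree $r$ form a space of dimension $\lfloor r/2\rfloor+1$. Consider the congruence
$$\eta^pb(\xi,\eta)\equiv\zeta^pb(\xi,\zeta)\pmod{\xi^r}.$$
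It requires the coefficient of $\xi^j(\eta-\zeta)^{N-j}$ on the left to vanish for each odd $j<r$. These are $\lfloor r/2\rfloor$ linear conditions, so there is a nonzero solution $b$.

The coefficient of $\eta^r$ in $b$ is nonzero. Otherwise Lemma 2 would make $(\xi\eta)^pb$ divisible by $(\xi\eta\zeta)^p$, although its degree is $N+p<3p$. Normalize this coefficient to 1. Then $(\xi\eta)^pb$ is the symbol of the second variation of $x_px_N-Q$, for a quadratic polynomial $Q(x_p,\dots,x_{N-1})$. The congruence says that the linearization of $x_px_N-Q$ is self-adjoint along the solutions of $x^{(N)}=0$.

It follows that the system
$$x^{(N)}=0,\qquad z^{(N)}=Q$$
satisfies (H1) with the invertible matrix $g=\begin{pmatrix}x_p&1\\1&0\end{pmatrix}$. The only nonzero entry of $\Gamma$ is $x_{p+1}/2$. By Section 3, an invertible multiplier would force $\Gamma$ to have order at most $n+1$. So the system is not variational. When $n\ge5$ and $p\le N-4$, it nevertheless satisfies the analogues of (b) and (c).

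For the same $n$ and $p$, the scalar equation $x^{(N)}=\epsilon Q$ satisfies (b) and (c) exactly, and satisfies (a) modulo $\epsilon^2$. Yet its function $\gamma=\epsilon x_{p+1}$ has order greater than $n+1$. The sufficiency of (a), (b) and (c) therefore depends on the nonlinear terms of (a).
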